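\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title[Splitting even-hole-free graphs into two chordal graphs]{Even-hole-free graphs with chordal neighborhoods split into two chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Sivaraman asserts that the vertex set of every even-hole-free graph is covered by two sets that induce chordal graphs. Abrishami, Berger, Chudnovsky and Zerbib proved this for graphs in which no vertex is complete to a hole and no vertex attaches to a hole along a path with three or more vertices. We remove the second hypothesis. We also show that one of the two sets may be required to contain the closed neighborhood of any given clique; for this stronger conclusion the remaining hypothesis is necessary.
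\end{abstract}
\maketitle

\section{Introduction}

Graphs are finite and simple, and we identify a set of vertices with the subgraph it induces. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. All paths are induced. A \emph{hole} is an induced cycle with at least four vertices. A graph is \emph{chordal} if it has no hole, and \emph{even-hole-free} if all its holes have odd length.

Even-hole-free graphs resemble chordal graphs in several ways; see the survey \cite{survey}. Each of them has a vertex whose neighborhood is chordal \cite{triangulated}, and even one whose neighborhood is covered by two cliques \cite{CS}. The latter fact was recently used to partition every even-hole-free graph with an edge into three sets, none containing a maximum clique \cite{CLZ}.

A \emph{chordal cover} of $G$ is a pair $(X_1,X_2)$ of chordal sets with union $V(G)$. It is a \emph{chordal partition} if the sets are disjoint. Sivaraman conjectured in 2020 that every even-hole-free graph has a chordal cover (see \cite{ABCZ}). Let $H$ be a hole and let $w\notin H$. The pair $(H,w)$ is a \emph{universal wheel} if $w$ is complete to $H$. It is a \emph{sector wheel} if it is a universal wheel or $N(w)\cap H$ is a path with at least three vertices. To our knowledge, the best previous result on the conjecture is that of Abrishami, Berger, Chudnovsky and Zerbib \cite{ABCZ}, who proved it for graphs with no sector wheel. We show that only the universal wheels need to be excluded.

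\begin{thm}\label{thm:overall}
Every even-hole-free graph with no universal wheel has a chordal partition.
\end{thm}

The hypothesis says exactly that the neighborhood of every vertex is chordal. Unlike the hypothesis of \cite{ABCZ}, it is preserved when vertices are replaced by cliques. It also holds for the graph given in \cite[Figure 1]{ABCZ} as an obstruction to the method used there. We do not prove the full conjecture. Section \ref{sec:universal} extends Theorem \ref{thm:overall} to some graphs with universal wheels and reformulates the general case.

\subsection{Proof outline}
As in \cite{ABCZ}, we prescribe the partition near a root and extend it by induction. There, the root is a path and the prescription is arbitrary. Our root is a clique of any size, and we put its whole neighborhood in one part.

\begin{thm}\label{thm:main}
Let $G$ be an even-hole-free graph with no universal wheel, and let $K$ be a clique of $G$, possibly empty. Then $G$ has a chordal partition $(X_1,X_2)$ with $N[K]\subseteq X_1$.
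\end{thm}

This implies Theorem \ref{thm:overall}. If $(H,w)$ is a universal wheel, then the conclusion fails for $K=\{w\}$. So Theorem \ref{thm:main} characterizes the even-hole-free graphs in which the conclusion holds for every clique.

A \emph{star cutset} of a connected graph $G$ is a set $S$ such that $G\setminus S$ is disconnected and $v\in S\subseteq N[v]$ for some vertex $v$, its \emph{center}. We show that a minimal counterexample to Theorem \ref{thm:main} has no star cutset. (Reductions of this kind, for roots with at most two vertices, appear in \cite{ABCZ,CS}.) We then apply a decomposition theorem, which requires some definitions.

A \emph{pyramid} consists of a vertex $a$, a triangle $b_1b_2b_3$ not containing $a$, and paths $P_i$ from $a$ to $b_i$ for $i=1,2,3$. The paths are disjoint except for $a$, at least two of them have length at least two, and there are no other edges.

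Let $T$ be a tree with at least three leaves, and let $L_1,L_2$ be the sets of leaves in the two classes of its bipartition. Write $e(\ell)$ for the edge at a leaf $\ell$. The graph $B(T)$ is obtained from the line graph of $T$ by adding adjacent vertices $x_1,x_2$ and joining $x_i$ to $e(\ell)$ for every $\ell\in L_i$.

Let $(A_1,C_1,B_1,A_2,C_2,B_2)$ be a partition of $V(G)$, where the sets $C_i$ may be empty, and put $Z_i=A_i\cup C_i\cup B_i$. A \emph{rung} of $Z_i$ is a path from $A_i$ to $B_i$ with interior in $C_i$. The partition is a \emph{2-join} if
\begin{itemize}
\item $A_1$ is complete to $A_2$, $B_1$ is complete to $B_2$, and no other edge joins $Z_1$ to $Z_2$; and
\item each $Z_i$ contains a rung, but is not itself a rung.
\end{itemize}
We use the theorem of da Silva and Vu\v{s}kovi\'c in the following form (see also \cite[Theorem 1.2]{ABCZ}).

\begin{thm}[\cite{decomposition}]\label{thm:decomposition}
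A connected even-hole-free graph with no star cutset is a clique, a hole, a pyramid or a graph $B(T)$, or it has a 2-join.
\end{thm}

A \emph{claw center} is a vertex with three pairwise non-adjacent neighbors. A \emph{leg} is an ordered pair $(y,z)$ of adjacent vertices such that
\begin{itemize}
\item[(L1)] $N(y)\setminus\{z\}$ is a clique consisting of claw centers; and
\item[(L2)] $z$ has degree two, or every edge $zw$ with $w\ne y$ lies in a triangle.
\end{itemize}
For our application we need only that $N(y)\setminus\{z\}$ is a clique, so that \emph{every hole containing $y$ contains $z$}. Vertices of this kind were used in \cite{ABCZ}, and earlier by Le \cite{Le} to color even-hole-free graphs with no star cutset. The other conditions allow us to carry a leg across a 2-join. We prove:

\begin{thm}\label{thm:leg}
Let $G$ be a connected even-hole-free graph with no star cutset. Let $H$ be a hole, and let $F$ be a non-empty connected set disjoint from $N[H]$. Then $G$ has a leg $(y,z)$ with $y\notin N[F]$.
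\end{thm}

\subsection{Organization of the paper}
Section \ref{sec:basic} proves Theorem \ref{thm:leg} for pyramids and the graphs $B(T)$, and Section \ref{sec:nosc} proves it in general. Section \ref{sec:star} eliminates star cutsets from a minimal counterexample to Theorem \ref{thm:main}, and Section \ref{sec:final} completes the proof. Section \ref{sec:universal} concerns graphs with universal wheels.

\section{Basic graphs}\label{sec:basic}

A vertex $u$ is \emph{dominated} by a vertex $w\neq u$ if $N[u]\subseteq N[w]$. A vertex is \emph{simplicial} if its neighborhood is a clique.

\begin{lem}\label{lem:dominated}
A connected non-complete graph $G$ with no star cutset has no dominated vertex. In particular, it has no simplicial vertex, and its minimum degree is at least two.
\end{lem}
\begin{proof}
Suppose $w$ dominates $u$. If $N[w]\ne V(G)$, then $N[w]\setminus\{u\}$ is a star cutset. Otherwise $V(G)\setminus\{p,q\}$ is a star cutset for any two non-adjacent vertices $p,q$. Finally, a simplicial vertex is dominated by each of its neighbors.
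\end{proof}

Note that (L2) holds whenever $N(z)\setminus\{y\}$ is a non-empty clique.

\begin{lem}\label{lem:basic}
Theorem \ref{thm:leg} holds if $G$ is a pyramid or $G=B(T)$.
\end{lem}
\begin{proof}
Let $G$ be a pyramid. If $P_i$ has length one, then $\{a,b_1,b_2,b_3\}$ is a star cutset with center $b_i$. So all three paths have length at least two, and $a$ is a claw center. The hole $H$ is the union of two of the paths. Let $a,y,z$ be the first three vertices of one of these two. Then $(y,z)$ is a leg, and $y\notin N[F]$ because $y\in H$.

Now let $G=B(T)$. By Lemma \ref{lem:dominated}, both $L_1$ and $L_2$ are non-empty, and no two leaves of $T$ have a common neighbor. Hence the neighbors of $x_i$ are pairwise non-adjacent, and $x_i$ is a claw center whenever $|L_i|\ge2$.

The line graph of $T$ is chordal. Thus $H$ consists of one or both of $x_1,x_2$, together with the edges of a path $\pi$ of $T$ between two leaves. It follows that $x_1,x_2\notin F$, and that $F$ is a set of edges of one component $T_0$ of $T\setminus V(\pi)$. Let $p$ be the vertex of $\pi$ with a neighbor in $T_0$; it is not an end of $\pi$. The ends of $\pi$ are not both adjacent to $p$. So some component $T_1\ne T_0$ of $T\setminus\{p\}$ has at least two vertices.

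Choose $\ell\in V(T_1)$ farthest from $p$. Then $\ell$ is a leaf, say $\ell\in L_i$. Its neighbor lies in $T_1$ and has degree two, since no two leaves have a common neighbor. Let $f$ be the other edge at this neighbor. Neither $e(\ell)$ nor $f$ lies in $F$. If $|L_i|\ge2$, then $(e(\ell),f)$ is a leg and $e(\ell)\notin N[F]$. If $|L_i|=1$, then $|L_{3-i}|\ge2$, so $(x_i,e(\ell))$ is a leg and $x_i\notin N[F]$.
\end{proof}

\section{Graphs with no star cutset}\label{sec:nosc}

In this section we prove Theorem \ref{thm:leg}. We use Dirac's theorem \cite{Dirac} that a chordal graph with at least two vertices has at least two simplicial vertices.

\begin{lem}\label{lem:avoid}
Let $G$ be a connected non-complete graph with no star cutset, and suppose $G$ is not a hole. If $m$ has degree two, then $G\setminus\{m\}$ contains a hole.
\end{lem}
\begin{proof}
Consider the subgraph induced by the vertices of degree two, and let $Q$ be its component containing $m$. Then $Q$ is a path, and the two edges leaving $Q$ end in vertices $s,t$ of degree at least three. We have $s\ne t$, since otherwise $\{s\}$ is a star cutset. So $s$ has at least two neighbors in $J=G\setminus Q$.

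Suppose $J$ is chordal. By Lemma \ref{lem:dominated}, only $s$ and $t$ can be simplicial in $J$, so both are. Let $u\ne t$ be simplicial in $J\setminus\{s\}$. As $u$ is not simplicial in $J$, it is adjacent to $s$. Let $u'$ be another neighbor of $s$ in $J$. Then $u'$ is adjacent to $u$, and so $u'$ dominates $u$ in $G$, contrary to Lemma \ref{lem:dominated}.
\end{proof}

In the next three lemmas, $G$ is a connected even-hole-free graph with no star cutset, and $(A_1,C_1,B_1,A_2,C_2,B_2)$ is a 2-join of $G$. Each statement also holds with the indices $1,2$ exchanged, and with $A,B$ exchanged. Since $G$ has no hole of length four, \emph{one of $A_1,A_2$ is a clique}. A rung of $Z_1$ and a rung of $Z_2$ together form a hole, so all rungs of $Z_2$ have the same parity.

The \emph{block} $G_1$ is obtained from $Z_1$ by adding a path $P$ with ends $a,b$, and making $a$ complete to $A_1$ and $b$ complete to $B_1$. The length of $P$ is four or five, with the same parity as the rungs of $Z_2$. The block $G_2$ is defined similarly. The next two lemmas are essentially known \cite{decomposition,TV}; we include proofs for our choice of $P$.

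\begin{lem}\label{lem:side}
There is no non-empty set $D\subseteq Z_1\setminus B_1$ with $N(D)\subseteq A_1\cup A_2$. In particular, every vertex of $A_1$ has a neighbor in $Z_1\setminus A_1$.
\end{lem}
\begin{proof}
Suppose $D$ exists, and let $a_2\in A_2$. If $D\not\subseteq A_1$, then $A_1\cup\{a_2\}$ is a star cutset separating $D\setminus A_1$ from $B_2$. So $D\subseteq A_1$, and any $d\in D$ satisfies $N[d]\subseteq A_1\cup A_2$. If $A_2$ is a clique, then $a_2$ dominates $d$. If $A_1$ is a clique, then $d$ is dominated by the end in $A_1$ of a rung of $Z_1$. Both cases contradict Lemma \ref{lem:dominated}.
\end{proof}

\begin{lem}\label{lem:block}
The block $G_1$ is connected, even-hole-free, not a hole, and has no star cutset. Moreover, $|E(G_1)|-|V(G_1)|<|E(G)|-|V(G)|$.
\end{lem}
\begin{proof}
The block is connected because $G$ is. It is not a hole because $Z_1$ is not a rung.

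Let $H$ be a hole of $G_1$. If $H$ meets the interior of $P$, then it contains $P$, and replacing $P$ by a rung of $Z_2$ gives a hole of $G$ of the same parity. Otherwise, replace $a$ and $b$, where present, by vertices of $A_2$ and $B_2$. This gives a hole of $G$ of the same length, unless $a,b\in H$ and $A_2$ is complete to $B_2$. In that case neither $A_1$ nor $B_1$ is a clique, so $A_2\cup B_2$ is a clique. It is not a cutset, so $C_2=\emptyset$. As $Z_2$ is not a rung, one of $A_2,B_2$ has two vertices, and they dominate each other, a contradiction. Thus $G_1$ is even-hole-free.

Suppose $S$ is a star cutset of $G_1$ with center $v$. Assume first that $v\in Z_1$, say $v\notin B_1$. Then $S\cap P\subseteq\{a\}$, and some component $D$ of $G_1\setminus S$ is disjoint from $P$. Replace $a$ by $A_2$ in $S$ if $a\in S$. The resulting set is a star cutset of $G$ separating $D$ from $B_2$, a contradiction.

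So $v\in P$, and by symmetry we may assume $b\notin N[v]$. Let $D$ be a component of $G_1\setminus S$ not containing $b$. If $a\in S$, then $D\subseteq Z_1\setminus B_1$ and $N_G(D)\subseteq A_1\cup A_2$. If $a\notin S$, then $S$ lies in the interior of $P$, and a rung of $Z_1$ joins $a$ to $b$ in $G_1\setminus S$; hence $D\subseteq C_1$ and $N_G(D)=\emptyset$. Both cases contradict Lemma \ref{lem:side}.

Finally, let $R$ be a rung of $Z_2$ and let $U=Z_2\setminus R\ne\emptyset$. The quantity $|E|-|V|$ is the same for $G_1$ and $G\setminus U$. Every vertex of $U$ has degree at least two and some edge leaves $U$, so more than $|U|$ edges meet $U$. This gives the inequality.
\end{proof}

Let $H'$ be a hole of $G_1$ that avoids the interior of $P$. Then $P\setminus N[H']$ is a non-empty subpath of $P$. Write $F(H')$ for the component of $G_1\setminus N[H']$ containing it. We note three facts:
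\begin{itemize}
\item $a\in F(H')$ if and only if $H'\cap A_1=\emptyset$;
\item if $a\in H'$, then $A_1$ is not a clique and $a$ is a claw center of $G_1$;
\item every vertex of $P\setminus H'$ lies in $N[F(H')]$.
\end{itemize}

\begin{lem}\label{lem:lift}
With $H'$ as above, let $(y,z)$ be a leg of $G_1$ with $y\notin N_{G_1}[F(H')]$. Then $y\in Z_1$, and $(y,z)$ is a leg of $G$. Moreover, if $y\in A_1$, then $A_1$ is not a clique.
\end{lem}
\begin{proof}
Write $F'=F(H')$. By (L1), $y$ is not a claw center, so the facts above give $y\in Z_1$.

Suppose $z\in P$, say $z=a$. The edge of $P$ at $a$ lies in no triangle. By (L2), $a$ has degree two, so $A_1=\{y\}$ and $a\notin H'$. As $y\notin N[F']$, we have $a\notin F'$, and therefore $y\in H'$. But then $H'$ contains $y$ and not $z$, a contradiction. So $z\in Z_1$.

We check (L1) in $G$. A claw center of $G_1$ that lies in $Z_1$ is a claw center of $G$, since $a$ or $b$ can be replaced by a vertex of $A_2$ or $B_2$. This settles the case $y\in C_1$. By symmetry, assume $y\in A_1$, and let $Q=N_{G_1}(y)\setminus\{z\}$. Then $a\in Q$, so $a$ is a claw center, and hence $A_1$ is not a clique. Thus $A_2$ is a clique, and by Lemma \ref{lem:side} all its vertices are claw centers of $G$. Since $Q\setminus\{a\}\subseteq A_1$, the set $N_G(y)\setminus\{z\}=(Q\setminus\{a\})\cup A_2$ is a clique of claw centers.

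We check (L2) in $G$. This is clear if $z\in C_1$, so assume $z\in A_1$. If every edge $zw$ of $G_1$ with $w\ne y$ lies in a triangle, then the same holds in $G$, with the vertices of $A_2$ in place of $a$. We may therefore assume $N_{G_1}(z)=\{y,a\}$. Then $N_G(z)\setminus\{y\}=A_2$, so it suffices to show that $A_1$ is not a clique.

If $z\in H'$, then $a\in H'$ and we are done. So $z\notin H'$, and hence $y\notin H'$. If $H'\cap A_1=\emptyset$, then $a\in F'$ and $z\notin N[H']$; this gives $z\in F'$, contrary to $y\notin N[F']$. So $H'$ contains a vertex of $A_1\setminus\{y,z\}$, and this vertex is non-adjacent to $z$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leg}]
We use induction on $|E(G)|-|V(G)|$. The existence of $H$ and $F$ shows that $G$ is neither a clique nor a hole. By Theorem \ref{thm:decomposition} and Lemma \ref{lem:basic}, we may assume $G$ has a 2-join $(A_1,C_1,B_1,A_2,C_2,B_2)$. By Lemma \ref{lem:block}, the theorem holds for both blocks.

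\sta{\label{st:side} For $i=1,2$, there is a leg $(y,z)$ of $G$ with $y\in Z_i$, such that $y\notin A_i$ if $A_i$ is a clique, and $y\notin B_i$ if $B_i$ is a clique.}

Let $i=1$. By Lemmas \ref{lem:avoid} and \ref{lem:block}, $G_1$ has a hole $H'$ avoiding the interior of $P$. Apply the induction hypothesis to $G_1$, $H'$ and $F(H')$, and then apply Lemma \ref{lem:lift}. This proves \eqref{st:side}.

\medskip
Suppose $H$ meets all of $A_1,A_2,B_1,B_2$. Then these four sets lie in $N[H]$, so we may assume $F\subseteq C_1$. Now \eqref{st:side} with $i=2$ gives the required leg. So we may assume that $H$ misses one of the four sets.

By symmetry, every edge of $H$ between $Z_1$ and $Z_2$ joins $A_1$ to $A_2$. These edges form a complete bipartite graph, their number is even, and $H$ does not have length four. So either there are none, or there are exactly two and they share an end. By symmetry, we may assume that $H\subseteq Z_1$, or that $H\cap Z_2$ is a single vertex of $A_2$. Replacing this vertex, if present, by $a$ gives a hole $H'$ of $G_1$ that avoids the interior of $P$. Let $F'=F(H')$. If $a\in H'$, then $F\cap A_1=\emptyset$; so in either case $F\cap Z_1$ is disjoint from $N_{G_1}[H']$.

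\sta{\label{st:root} We may assume that $F\subseteq Z_1$, and that $H$ meets each of the sets $A_1,B_1$ that $F$ meets.}

Suppose not. We claim that $N_G[F]\cap Z_1\subseteq N_{G_1}[F']$. Assume first that $F$ meets $Z_2$. If $F$ meets $A_2$, then $H$ misses $A_1$, so $a\in F'$. Likewise, $b\in F'$ if $F$ meets $B_2$. Every component of $F\cap Z_1$ has a neighbor in $F\cap Z_2$, and hence lies in $F'$. The claim follows. Assume next that $F\subseteq Z_1$, and that $F$ meets $A_1$ (say) while $H$ does not. Then $a\in F'$, so $F\subseteq F'$, and again the claim follows.

The induction hypothesis for $G_1,H',F'$ and Lemma \ref{lem:lift} now give a leg $(y,z)$ of $G$ with $y\in Z_1\setminus N_{G_1}[F']$. By the claim, $y\notin N_G[F]$. This proves \eqref{st:root}.

\medskip
Let $(y,z)$ be given by \eqref{st:side} with $i=2$. If $F$ meets $A_1$, then so does $H$, and hence $A_1$ is not a clique. In that case $A_2$ is a clique, so $y\notin A_2$. Similarly, $y\notin B_2$ if $F$ meets $B_1$. As $F\subseteq Z_1$ and $y\in Z_2$, we conclude that $y\notin N[F]$.
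\end{proof}

\section{Graphs with a star cutset}\label{sec:star}

We begin with three lemmas for recognizing chordal sets.

\begin{lem}\label{lem:nbhd}
Let $G$ have no universal wheel and no hole of length four. Then $N[K]$ is chordal for every clique $K$.
\end{lem}
\begin{proof}
Since there is no universal wheel, $N[x]$ is chordal for every vertex $x$. For $u\in N[K]$, let $L(u)=N[u]\cap K$. If $u,w\in N[K]$ are adjacent, then one of $L(u),L(w)$ contains the other. Indeed, if $k\in L(u)\setminus L(w)$ and $l\in L(w)\setminus L(u)$, then $\{u,k,l,w\}$ is a hole of length four.

Suppose $H\subseteq N[K]$ is a hole. Choose $h\in H$ with $|L(h)|$ minimum, and let $x\in L(h)$. Then $H\not\subseteq N[x]$. Let $R$ be the component of $\{u\in H:L(u)=L(h)\}$ containing $h$. It is a path, and the neighbors $p,q$ of $R$ in $H$ satisfy $L(p),L(q)\supsetneq L(h)$. Since $R\cup\{p,q\}\subseteq N[x]$, the vertices $p,q$ are distinct and non-adjacent.

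Choose $k\in L(p)\setminus L(h)$ and $l\in L(q)\setminus L(h)$. Then $k,l\notin N[R]$. The set $\{p,k,l,q\}$ contains a path from $p$ to $q$, and with $R$ this path forms a hole in $N[x]$, a contradiction.
\end{proof}

\begin{lem}\label{lem:copy}
Let $G$ have no universal wheel. Let $X$ be chordal, let $v\in X$, and let $A\subseteq N(v)$ satisfy $N(A)\cap X\subseteq N[v]$. Then $X\cup A$ is chordal.
\end{lem}
\begin{proof}
Suppose $H\subseteq X\cup A$ is a hole, and let $u\in H\cap A$. The vertex $u$ and both its neighbors in $H$ lie in $N[v]$. Hence $v\notin H$, and $v$ has at least three neighbors in $H$. As $v$ is not complete to $H$, there is a subpath $R$ of $H$ of length at least two whose ends are adjacent to $v$ and whose interior is anticomplete to $v$. Every vertex of $R$ either lies outside $N[v]$ or has a neighbor in $X\setminus N[v]$, so $R\cap A=\emptyset$. Thus $R\cup\{v\}$ is a hole in $X$, a contradiction.
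\end{proof}

\begin{lem}\label{lem:glue}
Let $C,Z,X\subseteq V(G)$. Suppose $Z$ is connected and disjoint from $N[C]$, and every vertex of $N(C)$ has a neighbor in $Z$. If $X\setminus C$ and $(X\cap N[C])\cup Z$ are chordal, then so is $X$.
\end{lem}
\begin{proof}
A hole $H\subseteq X$ must meet $C$, and cannot lie in $N[C]$. Let $R$ be a component of $H\cap C$. Its two neighbors in $H$ lie in $N(C)$, and they are distinct and non-adjacent. Joining them by a path with interior in $Z$ extends $R$ to a hole in $(X\cap N[C])\cup Z$, a contradiction.
\end{proof}

A \emph{minimal counterexample} is a pair $(G,K)$ for which Theorem \ref{thm:main} fails, chosen with $|V(G)|$ minimum and, subject to that, with $|K|$ maximum. Enlarging $K$ only strengthens the conclusion, so $K$ is a maximal clique. Also $G$ is connected, since otherwise we could partition its components separately.

\begin{thm}\label{thm:star}
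If $(G,K)$ is a minimal counterexample, then $G$ has no star cutset.
\end{thm}
\begin{proof}
We prove three claims.

\sta{\label{st:one} $G\setminus N[K]$ is non-empty and connected, and contains a neighbor of every vertex of $N(K)$.}

If $N[K]=V(G)$, then $G$ is chordal by Lemma \ref{lem:nbhd}, a contradiction. Let $C$ be a component of $G\setminus N[K]$, so that $N(C)\subseteq N(K)$. Suppose $N[C]\cup K\ne V(G)$. By minimality, Theorem \ref{thm:main} with the clique $K$ gives chordal partitions $(X_1',X_2')$ of $N[C]\cup K$ and $(X_1'',X_2'')$ of $G\setminus C$. Both put $N(C)\cup K$ in the first part. Let $X_i=X_i'\cup X_i''$. Then $X_1$ contains $N[K]$, and it is chordal by Lemma \ref{lem:glue} with $Z=K$. The set $X_2$ is chordal because $X_2'$ is anticomplete to $X_2''$. This contradiction proves \eqref{st:one}.

\sta{\label{st:two} No vertex of $K$ is dominated by another vertex of $K$.}

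Suppose $k\in K$ dominates $k'\in K$. Apply minimality to $G\setminus\{k'\}$ and $K\setminus\{k'\}$. The first part of the resulting partition contains $N[K]\setminus\{k'\}$, and by Lemma \ref{lem:copy} we may add $k'$ to it, a contradiction. This proves \eqref{st:two}.

\medskip
Let $v\notin K$. Since $K$ is a maximal clique, $K\setminus N(v)$ is non-empty. Let $R_v$ be the component of $G\setminus N[v]$ containing it.

\sta{\label{st:three} $V(G)=N[R_v]\cup\{v\}$ for every $v\notin K$.}

Write $R=R_v$ and $G_0=N[R]\cup\{v\}$, and suppose $G_0\ne G$. We have $K\subseteq N[R]$. By minimality, $G_0$ has a chordal partition $(X_1,X_2)$ with $N[K]\cap G_0\subseteq X_1$. Let $j$ be such that $v\in X_j$. We extend this partition to $G$.

Let $A=N(v)\setminus N(R)$. Every neighbor of $A$ in $G_0$ lies in $N(R)\cup\{v\}\subseteq N[v]$. So, by Lemma \ref{lem:copy}, we may add $A$ to $X_j$. What remains of $G$ is the union of the components of $G\setminus N[v]$ other than $R$. We add these one at a time.

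Let $C$ be such a component, and let $Q=N(C)\cap N(R)$. Then $Q$ is a clique. Otherwise, two non-adjacent vertices of $Q$ are joined by three paths with interiors in $C$, $R$ and $\{v\}$ respectively, and two of these form an even hole. Apply minimality to the graph $N[C]\cup\{v\}$, which misses $R$, and its clique $Q\cup\{v\}$. We obtain a chordal partition $(Y_1,Y_2)$ in which $Y_1$ contains $v$, all of $N(C)$, and every vertex of $C$ with a neighbor in $Q$.

Add $Y_1\cap C$ to $X_j$, and add $Y_2$ to $X_{3-j}$. The new set $X_j$ is chordal by Lemma \ref{lem:glue} with $Z=\{v\}$. Since $N(C)\subseteq Q\cup A$, the set $Y_2\subseteq C$ is anticomplete to the old set $X_{3-j}$. So the new set $X_{3-j}$ is chordal too.

We end with a chordal partition of $G$, and it remains to check that $N[K]\subseteq X_1$. Let $u\notin G_0$ be adjacent to some $k\in K$. Then $k\notin R$, so $k\in N(R)\subseteq N(v)$. Thus $v\in N[K]$, and so $j=1$. If $u\in A$, then $u\in X_1$. If $u$ lies in one of the components $C$, then $k$ lies in the corresponding clique $Q$, so $u\in Y_1$ and again $u\in X_1$. This contradiction proves \eqref{st:three}.

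\medskip
Now let $v\in S\subseteq N[v]$; we show that $G\setminus S$ is connected. If $v\notin K$, this follows from \eqref{st:three}, as $R_v$ is disjoint from $S$. Suppose $v\in K$. By \eqref{st:one}, $G\setminus(S\cup K)$ is connected. By \eqref{st:two}, every vertex of $K\setminus S$ has a neighbor outside $N[v]$, and this neighbor lies in $G\setminus(S\cup K)$. So $G\setminus S$ is connected. This completes the proof.
\end{proof}

\section{Putting it all together}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $(G,K)$ is a minimal counterexample. By Lemma \ref{lem:nbhd}, $N[K]$ is chordal. Hence $G\setminus N[K]$ contains a hole, for otherwise $(N[K],V(G)\setminus N[K])$ is the required partition. By Theorem \ref{thm:star}, $G$ has no star cutset. So Theorem \ref{thm:leg}, with $F=K$, gives a leg $(y,z)$ with $y\notin N[K]$.

By minimality, $G\setminus\{y\}$ has a chordal partition whose first part contains $N[K]$. Add $y$ to the part that does not contain $z$. Every hole through $y$ contains $z$, so both parts are still chordal, a contradiction.
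\end{proof}

\section{Graphs with universal wheels}\label{sec:universal}

Call a graph \emph{flexible} if, for every clique $K$, it has a chordal cover $(X_1,X_2)$ with $K\subseteq X_1\cap X_2$. A \emph{clique sum} of two graphs is obtained by identifying a clique of one with a clique of the other, keeping all edges. Every hole of a clique sum lies in one of the two graphs. A \emph{universal vertex} is one adjacent to all other vertices; it lies in no hole.

\begin{thm}\label{thm:closure}
Every graph built from even-hole-free graphs with no universal wheel, by repeatedly taking clique sums and adding universal vertices, is flexible.
\end{thm}
\begin{proof}
In Theorem \ref{thm:main}, $K$ is anticomplete to $X_2$, so it can be added to $X_2$. Thus the initial graphs are flexible. A universal vertex can be added to both sets of a chordal cover.

Finally, let $G$ be a clique sum of flexible graphs $G',G''$ along a clique $Q$. We may assume the given clique $K$ lies in $G'$. Take chordal covers $(X_1,X_2)$ of $G'$ and $(Y_1,Y_2)$ of $G''$ with $K\subseteq X_1\cap X_2$ and $Q\subseteq Y_1\cap Y_2$. The sets $X_i\cup(Y_i\setminus Q)$ form the required cover.
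\end{proof}

Any proof of the full conjecture must establish flexibility as well.

\begin{thm}\label{thm:equiv}
Sivaraman's conjecture holds if and only if every even-hole-free graph is flexible.
\end{thm}
\begin{proof}
The ``if'' direction is clear. Assume the conjecture. Let $G$ be even-hole-free, with a clique $K=\{k_1,\dots,k_t\}$. Let $G^+$ be obtained by replacing each $k_i$ with two adjacent twins $k_i^1,k_i^2$. Then $G^+$ is even-hole-free, and the new vertices form a clique $K^+$.

Let $J_0$ be the graph with no vertices. Obtain $J_{i+1}$ from $J_i$ by adding, for each clique $Q$ of $J_i$ (including the empty one), a new hole of length five that is complete to $Q$ and has no other neighbors. In a chordal partition, every hole has an edge with its ends in different parts. By induction, every chordal partition of $J_t$ therefore has a clique with exactly $t$ vertices in each part.

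For every bijection from $K^+$ to a clique of $J_t$, attach a copy of $G^+$ to $J_t$ by the corresponding clique sum. The resulting graph is even-hole-free, so it has a chordal partition $(X_1,X_2)$. In one of the copies, $k_i^1\in X_1$ and $k_i^2\in X_2$ for all $i$. Restricting to that copy and identifying $k_i^1,k_i^2$ with $k_i$ gives a chordal cover of $G$ with $K$ in both sets.
\end{proof}

Whether every even-hole-free graph is flexible remains open.

\end{document}
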